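# Which social networks allow incentivized exploration?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner wants self-interested agents to explore a multi-armed bandit, but can only send them messages, and each agent sees the actions of some predecessors. We characterize the networks on which the planner can achieve vanishing average regret for every explorable independent prior. The answer is a single network parameter, *leverage*, and it is the same for any number of arms and for deterministic or noisy rewards.

We deduce three sharp thresholds for $N$ agents. Maximum degree $o(N)$ suffices, where the previous bound was about $\sqrt N$. If at most $N^\beta$ agents have degree above $N^\alpha$, the exact condition is $\alpha+\beta<1$, rather than $2\alpha+\beta<1$. Any network with $N^{1+o(1)}$ links suffices, whatever its degrees. For noisy rewards and degree $d$, we obtain regret $O(d\log^2N+\sqrt{N\log N})$.

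## 1. Model and results

### Model

Agents $1,\dots,N$ arrive in order, and each pulls one of $K\ge2$ arms. The arms have independent unknown values $\theta_1,\dots,\theta_K\in[0,1]$, with prior means $\mu_1\ge\dots\ge\mu_K$. A pull of arm $i$ returns $\theta_i$ (*deterministic rewards*) or a fresh Bernoulli$(\theta_i)$ draw (*noisy rewards*). Other $[0,1]$-valued rewards reduce to the Bernoulli case by random rounding.

A *network* assigns to each agent $u$ a set $B(u)$ of predecessors. Agent $u$ observes their actions, but not their rewards or messages. Each pair $(v,u)$ with $v\in B(u)$ is a *link*, and $B[u]=B(u)\cup\{u\}$. In an undirected graph, $B(u)$ is the set of earlier neighbors.

The planner observes all actions and rewards, and commits to a randomized rule for sending private messages. The prior, network and rule are common knowledge. The mechanism is *incentive compatible* (IC) if each message recommends an arm that maximizes the recipient's conditional expected reward, assuming that her predecessors obey. Every equilibrium of a messaging rule can be put in this form, because the planner can simulate the agents' strategies. If agent $u$ pulls arm $a_u$, the *regret* is
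$$\mathbb E\sum_{u=1}^N\big(\max_i\theta_i-\theta_{a_u}\big).$$

A prior is *explorable* if $\Pr(\theta_i<\mu_K)>0$ for every $i<K$. For two arms this is the assumption of [1]. In general it is implied by pairwise non-dominance, which is essentially necessary for exploration even without a network [5]. Constants in regret bounds may depend on the prior, including $K$, but never on $N$ or the network.

### Previous results

Without a network, Kremer, Mansour and Perry [3] solved the case of two deterministic arms. Mansour, Slivkins and Syrgkanis [4] and Sellke and Slivkins [5] obtained optimal regret rates for noisy rewards and many arms.

Bahar, Smorodinsky and Tennenholtz [1] introduced the network model, with two deterministic arms. When at most $N^\beta$ agents have degree above $N^\alpha$, they obtain regret $O(N^{2\alpha+\beta})$. They call the condition $2\alpha+\beta<1$ tight, because learning can fail on the complete graph ($\alpha=0$, $\beta=1$).

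To my knowledge, their bound has not been improved, and no result covers noisy rewards or more arms on general networks. Related work treats a path with observed rewards, using subsidies [2], and agents with private outside information [7].

### Leverage

Let $J$ be a nonempty set of agents, and think of $S\subseteq J$ as those who try a new arm. For $u\in J$ and $T\subseteq B[u]\cap J$, the *view* $(u,T)$ is the event $\{S\subseteq J:S\cap B[u]=T\}$. A signed measure $\sigma$ on subsets of $J$ is *obedient* if every view satisfies
$$\sigma(u,T)\ge0\ \text{ if }u\in T,\qquad \sigma(u,T)\le0\ \text{ if }u\notin T.$$

**Definition.** The *leverage* $\Lambda(J)$ is the largest $\lambda$ such that $P-\lambda Q$ is obedient for some probability distributions $P,Q$ on nonempty subsets of $J$. Let $\tau(\lambda)$ be the least $M$ with $\Lambda([M])\ge\lambda$, or $N$ if there is none.

Leverage is the value of a static persuasion problem [8]. Suppose the new arm is either good (gain $1$) or bad (gain $-1$), and the sender knows which. Then $\Lambda(J)$ is the worst prior odds, bad to good, at which the sender can guarantee that someone in $J$ tries it.

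### Results

**Theorem 1 (characterization).**

(a) For every explorable prior there is a constant $C$ such that the following holds on every network. With deterministic rewards, some IC mechanism makes every agent after the first $\tau(C)$ pull a best arm. With noisy rewards, some IC mechanism has regret at most
$$\tau(C\log^2N)+C\sqrt{N\log N}.$$

(b) For every $\lambda\ge1$ there is an explorable two-armed prior with bounded densities such that, on every network and in either reward model, every IC mechanism has regret at least $(\tau(\lambda)-1)/(5120\lambda)$.

(c) In either reward model, a sequence of networks admits IC mechanisms with regret $o(N)$ for every explorable prior **if and only if** $\tau(\lambda)=o(N)$ for every fixed $\lambda$.

We say that such a sequence *supports learning*.

**Theorem 2 (sharp thresholds).**

(a) Suppose at most $s$ agents observe more than $d\ge1$ others. For every explorable prior, IC mechanisms achieve regret

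- $O((s+1)d)$ with deterministic rewards;
- $O\big((s+1)d\log^2N+\sqrt{N\log N}\big)$ with noisy rewards;
- $O((s+1)d\log^2N)$ with noisy rewards and bounded prior densities.

For one fixed prior, some such network forces regret $\Omega(\min\{N,(s+1)d\})$ in both reward models.

(b) Let $\alpha,\beta\in[0,1]$. Consider undirected graphs, with arbitrary arrival orders, in which at most $N^\beta$ agents have degree above $N^\alpha$. All such sequences support learning if and only if $\alpha+\beta<1$.

(c) For each integer $k\ge2$, the maximum of $\tau(k)$ over networks with at most $E\ge1$ links is $\Theta_k(\min\{N,E^{1-1/k}\})$. Hence every sequence with at most $N^{1+o(1)}$ links supports learning. For every $\delta>0$, some sequence with at most $N^{1+\delta}$ links does not.

In particular, $(\alpha,\beta)=(0,1)$ is the only point of the line $2\alpha+\beta=1$ where learning can fail. For bounded degree, the rate $\log^2N$ in (a) is the optimal order for smooth priors even without incentive constraints [10].

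In the original two-armed setting with a degree bound, the planner needs neither knowledge of the network nor favorable tie-breaking.

**Theorem 3 (unknown network, every equilibrium).** Consider two deterministic arms, possibly correlated, with
$$\delta=\mu_1-\mu_2>0,\qquad \gamma=\mathbb E\big[(\mathbb E[\theta_2\mid\theta_1]-\theta_1)^+\big]>0.$$
There is a messaging rule, depending only on the prior and $d$, with the following property. On every network where each agent observes at most $d$ others, and in every equilibrium, all agents after the first $1+40(d+1)\lceil2+2\delta/\gamma\rceil^2$ almost surely pull a best arm.

## 2. Basic properties of leverage

Call a signed measure *weakly obedient* if the obedience inequalities hold for all views with $T\ne\emptyset$. For a finite nonnegative measure $\nu$, write $\|\nu\|=\nu(S\ne\emptyset)$. Let $\operatorname{ind}(J)$ be the largest size of a subset of $J$ containing no link.

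**Lemma 4.** The maximum defining $\Lambda(J)$ exists, and $1\le\Lambda(J)\le\operatorname{ind}(J)$. If $\nu_+,\nu_-$ are nonnegative and $\nu_+-\nu_-$ is weakly obedient on $J$, then $\|\nu_-\|\le\Lambda(J)\|\nu_+\|$.

*Proof.* Sum the inequalities for the views $(u,\{u\})$. Each nonempty $S$ is counted at least once, by its first element, and at most $\operatorname{ind}(J)$ times. Therefore
$$\|\nu_-\|\le\operatorname{ind}(J)\|\nu_+\|.\tag{1}$$
This bounds the feasible values of $\lambda$. The value $1$ is feasible with $P=Q$, and compactness gives a maximum.

For the last claim, delete all mass on $\emptyset$. By (1), we may assume that both measures are nonzero. If their difference is obedient, normalize them and we are done.

Otherwise, let $u$ be the first agent whose empty view has positive weight. Modify each set $S$ in two steps. First add $u$ if $S\cap B[u]=\emptyset$. Then include all agents after $u$ under $\nu_+$, and exclude them all under $\nu_-$.

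The sets remain nonempty, and views before $u$ are unchanged. For $u$, the positive weight of the empty view moves to the view $\{u\}$. An agent after $u$ belongs to $S$ always under $\nu_+$ and never under $\nu_-$. The difference is now obedient, and the total masses are unchanged. ∎

An *interval* is a set of consecutive agents.

**Lemma 5.**

(a) $\Lambda(J_1\cup J_2)\le\Lambda(J_1)+\Lambda(J_2)$.

(b) If $J'\subseteq J$ are intervals, then $\Lambda(J)\ge\Lambda(J')$.

(c) If, in addition, some $v\in J$ precedes $J'$ and is observed by nobody in $J'$, then $\Lambda(J)\ge\Lambda(J')+1$.

(d) If $\lambda\ge1$ and $\Lambda([M])\ge r(\lambda+1)$, then an initial part of $[M]$ splits into $r$ intervals, each of leverage at least $\lambda$.

*Proof.* (a) Let $P-\lambda Q$ be optimal for the union. Its marginal on $J_i$ is obedient, because each view there is a disjoint union of views of the same agent with the same sign constraint. Lemma 4 gives $\lambda Q(S\cap J_i\ne\emptyset)\le\Lambda(J_i)$. Add these two inequalities.

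(b) Take $\nu_+=P$ and $\nu_-=\Lambda(J')Q$ optimal for $J'$. Under $\nu_+$, add to each set all agents of $J$ after $J'$. The difference is weakly obedient on $J$, so Lemma 4 applies.

(c) In the same construction, also add $v$ to each set under $\nu_+$, and add a unit mass at $\{v\}$ to $\nu_-$. Before $J'$, the only possible nonempty view is $\{v\}$, with weight $1-1=0$. Nonempty views within $J'$ are unchanged, and the inequalities after $J'$ still hold. Apply Lemma 4.

(d) Greedily cut off shortest intervals of leverage at least $\lambda$. A single agent has leverage $1$, so by (a) each interval has leverage below $\lambda+1$. If fewer than $r$ were obtained, (a) would give $\Lambda([M])<r(\lambda+1)$. ∎

## 3. Decoys

An agent who sees two people try a new arm may infer that it is good and copy them. This exposes the planner's information. The mechanism of [1] ensures that nobody sees two explorers, which costs about $d^2$ agents.

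We instead make the sight of two explorers *bad* news. With small probability, in the bad state, the planner invites a very large crowd to explore. Random subsampling at a rate of order $1/d$ is also used in leakage-robust persuasion [6], at a cost to the sender's value. Here someone must try the arm with probability one.

Let $D=d+1$, let $k\ge3$ be an integer, and put $M=40k^2D$. Let $J$ be an interval of $M$ agents, each observing at most $d$ members of $J$. Consider four weighted scenarios.

| Scenario | State | Weight | Messages |
|---|---|---|---|
| Lone | bad | $k$ | Invite one uniformly random agent. |
| Decoy | bad | $1/(40k^2)$ | Invite each agent independently with probability $r=1/(2D)$. |
| Crowd | good | $1$ | Invite each agent independently with probability $q=k/M$. |
| Release | good | $1$ | Invite one uniformly random agent, and tell all later agents "good". |

Discard outcomes with no invitation. The remaining good and bad weights satisfy $w_+\le2$ and $w_-\ge k$, and do not depend on the network.

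The prescribed behavior is: *try the new arm if and only if you are told "good", or you are invited and see nobody in $J$ try it.* The first invited agent always tries it. An agent's *situation* consists of her message and the actions she observes in $J$.

**Lemma 6.** Suppose that an agent's predecessors behave as prescribed. In each situation of positive weight, the good weight strictly exceeds the bad weight if she is supposed to try the arm. Otherwise the bad weight is strictly larger. Consequently $\Lambda(J)\ge w_-/w_+\ge k/2$.

*Proof.* The message "good" has no bad weight. Consider an agent $u$ without that message, and let $T$ be the set of agents she sees try the arm. If $T\ne\emptyset$, Release is impossible.

*Uninvited, $T=\emptyset$.* The good weight is at most $2$. Lone contributes bad weight at least $k(1-D/M)>2$.

*Invited, $T=\emptyset$.* The good weight is at least
$$q(1-Dq)+\frac1M=\frac{k+39/40}{M}.$$
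The bad weight is at most
$$\frac kM+\frac r{40k^2}=\frac{k+1/2}{M}.$$

*Uninvited, $|T|=1$.* The good weight is at most $q(1-q)$. Lone contributes bad weight $k/M=q$.

*All other situations.* Let $U$ consist of $T$, together with $u$ if she is invited. Then $\ell=|U|\ge2$, and the good weight is at most $q^\ell$. Since the situation has positive weight, $T$ contains no link.

In Decoy, the situation therefore occurs whenever the invited members of $\bigcup_{v\in T\cup\{u\}}B[v]$ are exactly $U$. This union has at most $(\ell+1)D$ members in $J$, and $(1-r)^D\ge1/2$. So the bad weight is at least
$$\frac{r^\ell\,2^{-(\ell+1)}}{40k^2}=\frac{(10k)^\ell}{80k^2}\,q^\ell>q^\ell.$$

Summing over messages shows that the good measure minus the bad measure is obedient. ∎

**Proof of Theorem 3.** Agent 1 receives no information and strictly prefers arm 1. The planner learns $g=\mathbb E[\theta_2-\theta_1\mid\theta_1]$. Take $k=\lceil2+2\delta/\gamma\rceil$, and set
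$$\lambda=w_-/w_+\ge1+\delta/\gamma,\qquad t=\frac{\delta}{(\lambda-1)\gamma}\le1.$$
If $g>0$, the planner sets $Z=1$ with probability $t$. In all other cases $Z=0$. Then
$$\mathbb E[(\theta_2-\theta_1)Z]=t\gamma,\qquad \mathbb E[(\theta_2-\theta_1)(1-Z)]=-\lambda t\gamma.$$

For the next $M$ agents, the planner draws messages from the normalized good measure if $Z=1$, and from the normalized bad measure if $Z=0$. In any situation, the unnormalized expected gain from arm 2 is $t\gamma/w_+$ times the difference between the good and bad weights.

By Lemma 6 and induction on the agents, every equilibrium follows the prescribed behavior almost surely. So someone pulls arm 2. The planner reveals both values to all agents after this interval. ∎

## 4. Leverage is necessary and sufficient

### Necessity

**Proof of Theorem 1(b).** Let $\varepsilon=1/(40\lambda)$, and take independent mixtures of uniform distributions
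$$\theta_1\sim(1-\varepsilon)U[\tfrac12,\tfrac34]+\varepsilon U[0,1],\qquad \theta_2\sim(1-\varepsilon)U[0,\tfrac14]+\varepsilon U[0,1].$$
Let $M=\tau(\lambda)-1$, which we may assume is positive. Then $\Lambda([M])<\lambda$. Fix an IC mechanism, and let $S$ be the set of agents in $[M]$ who pull arm 2. Define
$$\nu_\pm(A)=\mathbb E\big[(\theta_2-\theta_1)^\pm\,\mathbf 1_{S=A}\big].$$

Incentive compatibility makes $\nu_+-\nu_-$ obedient. With probability at least $1-2\varepsilon$ we have $\theta_1-\theta_2\ge1/4$. Lemma 4 therefore gives
$$\tfrac14\big(\Pr(S\ne\emptyset)-2\varepsilon\big)\le\|\nu_-\|\le\lambda\|\nu_+\|\le2\varepsilon\lambda.$$
Hence $\Pr(S\ne\emptyset)\le1/4$, and the event $\{S=\emptyset,\ \theta_1\le3/4\}$ has probability at least $1/2$.

This event is determined by $\theta_1$, the rewards of arm 1 and the planner's randomness, so it is independent of $\theta_2$. Also $\Pr(\theta_2\ge7/8)=\varepsilon/8$. The regret is thus at least $M\cdot\frac12\cdot\frac\varepsilon8\cdot\frac18=M/(5120\lambda)$. ∎

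### Sufficiency

Fix an explorable prior. Write $X_{i,1},X_{i,2},\dots$ for the samples of arm $i$ that the planner will retain. We regard them as drawn in advance, and all other rewards are ignored. A *density* is taken relative to the prior joint law of $\theta$ and these samples. To *announce* something is to include it in all later messages. The announcements form the *public record*.

Posterior means converge almost surely to the true values. So there is an $n_0$ such that, for each $i<K$, some positive-probability event $E_i$ determined by $X_{i,1},\dots,X_{i,n_0}$ satisfies $\mathbb E[\theta_i\mid E_i]<\mu_K$. For deterministic rewards take $n_0=1$. Choose $c<\mu_K$ larger than all these conditional means.

For $x\in\{c,\mu_K\}$, let $\phi_i^x$ be the convex combination of $1$ and $\mathbf 1_{E_i}/\Pr(E_i)$ satisfying $\mathbb E[\theta_i\phi_i^x]=x$. The coefficient of $1$ is positive. Define densities
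$$f_j=\prod_{i<j}\phi_i^c\quad(1\le j\le K),\qquad f_*=\prod_{i<K}\phi_i^{\mu_K}.$$
By independence,
$$\mathbb E[\theta_if_j]=\begin{cases}c,&i<j,\\ \mu_i,&i\ge j,\end{cases}\qquad\qquad \mathbb E[\theta_if_*]=\mu_K\ \text{ for all }i.\tag{2}$$

Fix $h\in(0,1]$ such that all these densities lie in $[h,1/h]$. Call a density *admissible* if it depends only on the first $n_0$ samples of each arm and lies in $[h/2,2/h]$.

**Proposition 7.** There is a constant $C_0$ such that, if $n\ge n_0$ and $\Lambda([M])\ge C_0n^2$, an IC mechanism collects $n$ samples of every arm during a fixed initial part of $[M]$. At its end, the public record determines all past actions, and the density conditional on the record is admissible.

*Proof.* Put
$$\lambda_0=1+\frac{2Kn}{h^2(\mu_K-c)}.$$
For large enough $C_0$, Lemma 5(d) gives $Kn$ consecutive intervals of leverage at least $\lambda_0$. Assign the first $n$ to arm 1, the next $n$ to arm 2, and so on. Each interval will yield one sample of its assigned arm.

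Consider an interval $J$ assigned to arm $j$. We maintain the invariant that the density $\rho$ conditional on the record is admissible and depends only on arms before $j$. Initially $\rho=f_1=1$. Let $m=\mathbb E[\theta\rho]$, so that $m_i=\mu_i$ for $i\ge j$.

If $j$ maximizes $m$, recommend $j$ to everyone in $J$. Otherwise choose a maximizer $a$, so that $a<j$ and $m_a>\mu_j$. Let $\lambda=\Lambda(J)$, with optimal distributions $P,Q$, and put
$$t=\frac{m_a-\mu_j}{(\lambda-1)(\mu_j-c)}\le\frac{h^2}{2Kn}.$$
Given its samples, the planner sets $Z=1$ with probability $tf_j/\rho\le1$, and otherwise sets $Z=0$. It draws $S$ from $P$ if $Z=1$, and from $Q$ if $Z=0$. It recommends $j$ to $S$ and $a$ to $J\setminus S$. Since $S\ne\emptyset$, it obtains a sample of $j$. After the interval it announces $Z$ and $S$.

*Incentives.* An agent's information consists of the record and her view. If the view has probabilities $p$ under $P$ and $q$ under $Q$, her unnormalized vector of expected rewards is
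$$y=qm+t(p-q)\,\mathbb E[\theta f_j].$$
By (2), arm $a$ maximizes $y_i$ among $i<j$. For $i\ge j$, the coordinate $y_i$ equals $\mu_i$ times the probability of the view, so $j$ is best among those arms. Finally, the choice of $t$ gives
$$y_j-y_a=t(\mu_j-c)(p-\lambda q).$$
Since $P-\lambda Q$ is obedient, the recommended arm is optimal.

*The invariant.* After the announcement, the density is $f_j$ if $Z=1$, and $(\rho-tf_j)/(1-t)$ if $Z=0$. Along any history, the values of $t$ sum to at most $h^2/2$. Starting from the most recent density of the form $f_i$, we get
$$\rho\ge h-\frac1h\sum t\ge\frac h2,\qquad \rho\le\frac1{h\prod(1-t)}\le\frac2h.\qquad∎$$

Taking $n=1$ and then revealing $\theta$ proves the deterministic part of Theorem 1(a).

**Proof of Theorem 1(c).** Necessity follows from (b). Sufficiency for deterministic rewards was just proved. For noisy rewards, apply Proposition 7 and then recommend forever an arm with the highest posterior mean given the retained samples. This is IC. Each posterior mean has mean squared error at most $1/(4n)$, so the total regret is at most $\tau(C_0n^2)+KN/\sqrt n$. Divide by $N$, let $N\to\infty$, and then let $n\to\infty$. ∎

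## 5. Near-optimal learning in public

After logarithmically many samples, the network no longer matters. The use of a warm start follows [4,5], but their algorithms are analyzed for agents who do not see past actions.

**Proposition 8.** For noisy rewards there is an $n=O(\log N)$ with the following property. From the final state of Proposition 7, the mechanism can continue in a way that is IC on every network, including the complete one. The additional regret is $O(\sqrt{N\log N})$, and it is $O(\log^2N)$ if the priors have bounded densities.

We use a Bayesian version of successive elimination [9], mixed with fake runs. The fake runs are chosen so that, after every public history, all active arms are tied for best. A single public randomization that creates indifference appears in [2].

*Proof.* **Parameters.** Explorability gives $\operatorname{Var}\theta_i>0$ for $i<K$. For $y\in\mathbb R^K$, define the linear map
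$$\psi(y)=\sum_{i<K}(y_i-y_K)\frac{X_{i,1}-\mu_i}{\operatorname{Var}\theta_i}.$$
For some constant $C_1\ge1$,
$$\mathbb E\psi(y)=0,\qquad \mathbb E[\theta\psi(y)]=y-y_K\mathbf 1,\qquad |\psi(y)|\le\tfrac h2C_1\|y\|_\infty.\tag{3}$$
Set
$$\kappa=\frac{h^2}2,\qquad \varepsilon_\ell=\frac{\kappa}{3C_1}2^{-\ell},\qquad n=\max\{n_0,\lceil64\varepsilon_0^{-2}\log N\rceil\},\qquad r_\ell=4^\ell n.$$
We may assume $n\le N$, since otherwise the regret bounds are trivial. Let $L$ be the least index with $r_L\ge N$.

**The honest algorithm.** At the start of phase $\ell=0,1,\dots$, let $m_i$ be the posterior mean of $\theta_i$ given its retained samples. Announce
$$A_\ell=\{i:m_i\ge\max_jm_j-\varepsilon_\ell\}.$$
If $A_\ell$ is a singleton, recommend that arm forever. Otherwise *play the phase*: in a fixed order, bring each arm of $A_\ell$ up to $r_{\ell+1}$ samples.

The announced sets determine all actions. Phase $L$, if played, exhausts the horizon. Call a history $H=(A_0,\dots,A_\ell)$, of depth $\ell\le L$, *live* if none of its sets is a singleton.

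**The fake runs.** Let $\rho$ be the current admissible density, and put $\rho_0=\rho-\kappa f_*\ge0$. Let $\mathbf 1_H$ indicate that the honest algorithm's announcements begin with $H$. Define
$$p_H=\mathbb E[\rho_0\mathbf 1_H],\qquad v_H=\mathbb E[\theta\rho_0\mathbf 1_H],$$
and ignore histories with $p_H=0$. By conditioning on the samples, we may replace $\theta$ in $v_H$ by the vector $m$ used to select $A_\ell$.

For live $H$, define $z_H\in\mathbb R^K$ by
$$z_{H,i}=\big(\max_jv_{H,j}-v_{H,i}\big)\mathbf 1_{i\in A_\ell}.$$
Then $0\le z_{H,i}\le\varepsilon_\ell p_H$, and every arm of $A_\ell$ maximizes $v_H+z_H$.

The live histories form a tree below the empty history $\varnothing$. Put $z_\varnothing=0$. For each node of this tree, let
$$y_H=z_H-\sum_{H'\text{ live child of }H}z_{H'}.$$
Thus $\|y_H\|_\infty\le\varepsilon_\ell p_H$ at depth $\ell$, and $\|y_\varnothing\|_\infty\le\varepsilon_0$.

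Put $b_H=C_1\varepsilon_\ell p_H$ at depth $\ell$. These numbers sum to at most $2C_1\varepsilon_0$, so $b_\varnothing:=\kappa-\sum_{H\ne\varnothing}b_H$ is at least $C_1\varepsilon_0$. Define
$$F_H=b_Hf_*+\psi(y_H).$$
By (3), each $F_H/b_H$ is an admissible density. The vectors $y_H$ sum to zero over the tree, so
$$\rho_0+\sum_HF_H=\rho.$$

An *attempt* proceeds as follows. Given its samples, the planner secretly chooses the honest algorithm with probability $\rho_0/\rho$, and the fake type $H$ with probability $F_H/\rho$. In fake type $H$, it announces and plays the phases of $H$ in turn, discards their rewards, and then announces "restart". Type $\varnothing$ restarts immediately.

A restart reveals the type. The public density becomes the admissible density $F_H/b_H$, and the planner begins a new attempt with the original $n$ samples per arm. Conditional on the record, each attempt is fake with probability $\kappa\le1/2$. The expected number of attempts is therefore at most $2$.

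**Incentives.** All actions are determined by the record, so observing them adds no information. Suppose the current attempt has live history $H$. The run is either honest or a fake type $H'$ equal to or extending $H$. By (2), (3) and telescoping, the unnormalized vector of expected rewards is
$$v_H+\sum_{H'\succeq H}\mathbb E[\theta F_{H'}]=v_H+z_H+(\text{a multiple of }\mathbf 1).$$
Every active arm is therefore optimal. A history ending in a singleton occurs only in an honest run. Its arm maximizes $m$, and hence maximizes $v_H$.

**Concentration.** Let $\bar X$ and $m$ be the empirical and posterior means of arm $i$ after $r$ samples. Hoeffding's lemma gives $\mathbb Ee^{x(\theta_i-\bar X)}\le e^{x^2/(8r)}$ for all real $x$. Conditional Jensen gives the same bound for $m-\bar X$. By Cauchy–Schwarz, $\mathbb Ee^{x(m-\theta_i)}\le e^{x^2/(2r)}$, which is a form of the Bayesian Chernoff bound in [5]. With $r=r_\ell$,
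$$\Pr(|m-\theta_i|>\varepsilon_\ell/4)\le2e^{-n\varepsilon_0^2/32}\le2/N^2.$$
Call the samples *clean* if none of these deviations occurs, for any arm and any $\ell\le L$. Under the prior, they are clean with probability at least $1-2K/N$.

Let $\theta^*=\max_i\theta_i$, and let $\Delta\ge0$ be the gap between the two largest values. On clean samples, the following holds at the start of each phase $\ell$:

> Every best arm has $r_\ell$ samples. Every other arm either has $r_\ell$ samples or satisfies $m_i<\theta^*-\frac32\varepsilon_\ell$.

This is true for $\ell=0$. If it holds for $\ell$, then $|\max_im_i-\theta^*|\le\varepsilon_\ell/4$. So $A_\ell$ contains every best arm, and each of its members has $r_\ell$ samples and value at least $\theta^*-\frac32\varepsilon_\ell$. Every nonmember has $m_i<\theta^*-\frac34\varepsilon_\ell$. This proves the statement for $\ell+1$.

Thus, on clean samples, phase $\ell$ is played only if $\Delta\le2\varepsilon_\ell$. It has at most $4Kr_\ell$ rounds, each with regret at most $2\varepsilon_\ell$. A final singleton is a best arm.

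**Regret.** Put
$$W=\sum_{\ell=0}^Lr_\ell\varepsilon_\ell\Pr(\Delta\le2\varepsilon_\ell).$$
Since $\rho_0\le2/h$, the honest part of an attempt contributes regret $O(1+W)$. A fake run of depth $\ell$ lasts at most $\min\{N,4Kr_\ell\}$ rounds. The fake runs therefore contribute at most
$$\sum_{\ell=0}^LC_1\varepsilon_\ell\cdot\frac2h\Big(\Pr(\Delta\le2\varepsilon_\ell)+\frac{2K}N\Big)\min\{N,4Kr_\ell\}=O(1+W).$$
These bounds hold conditional on the record at the start of any attempt, so the total regret is $O(1+W)$.

Finally, $W\le2r_L\varepsilon_L\le4\varepsilon_0\sqrt{nN}$. With bounded densities, $\Pr(\Delta\le x)=O(x)$, and so $W=O((L+1)n)=O(\log^2N)$. ∎

Propositions 7 and 8 complete the proof of Theorem 1(a).

## 6. The sharp thresholds

### Upper bounds from degrees

Suppose at most $s$ agents observe more than $d$ others. One of the first $s+1$ intervals of length $40k^2(d+1)$ contains none of them. Lemmas 6 and 5(b) give
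$$\tau(\lambda)\le40(s+1)(d+1)\max\{3,\lceil2\lambda\rceil\}^2.\tag{4}$$
Here and below, such bounds are trivial if the network has too few agents for the construction. With Theorem 1, inequality (4) proves the deterministic upper bound in Theorem 2(a) and sufficiency in Theorem 2(b).

For the noisy bounds, divide the agents into consecutive *teams* of size $n=O(\log N)$. One team observes another if any of its members observes a member of the other. At most $s$ teams observe more than $nd$ others.

Run the construction of Proposition 7 on the network of teams, giving all members of a team the same recommendation. A team yields $n$ samples at once, so one interval per arm suffices. Thus $Kn$ is replaced by $K$ in that proof, and $\lambda_0$ is a constant. Each member's information is determined by the record and her team's view, so the mechanism is IC.

By (4), this takes $O((s+1)nd)$ teams, or $O((s+1)d\log^2N)$ agents. Proposition 8 now gives both noisy bounds in Theorem 2(a).

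### Networks of small leverage

**Lemma 9.** Suppose the agents, in order, are $J_1,w_1,\dots,J_r,w_r$. Suppose each *separator* $w_k$ observes all predecessors, and every agent in $J_{k+1}$ observes $w_k$. Then the whole network has leverage at most $1+\max_k\Lambda(J_k)$.

*Proof.* Let $\Lambda_*=\max_k\Lambda(J_k)$, and let $\sigma=P-\lambda Q$ be optimal for the whole network. Let $H_1$ be the whole space, and $H_k=\{w_{k-1}\notin S\}$ for $k>1$. Put $x_k=\sigma(H_k,\ w_k\in S)$.

Since $w_k$ observes all predecessors, every event $F\subseteq H_k$ determined by those predecessors satisfies
$$\sigma(F)\le\sigma(F,\ w_k\in S)\le x_k.\tag{5}$$
Similarly, for $k>1$,
$$\sigma(w_k\in S)=x_k+\sigma(w_{k-1}\in S,\ w_k\in S)\ge x_k+\sigma(w_{k-1}\in S).$$
This is a version of the improvement principle of social learning [11]. It implies $\sum_kx_k\le\sigma(w_r\in S)\le1$.

Restrict $\sigma$ to $H_k$, and let $\sigma_k$ be its marginal on $J_k$. Everyone in $J_k$ observes whether $H_k$ holds, so $\sigma_k$ is obedient. By (5), its positive part has mass at most $x_k$. Applying Lemma 4 to its positive and negative parts gives
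$$\sigma(H_k,\ S\cap J_k\ne\emptyset)\ge-(\Lambda_*-1)x_k.$$
The part of this event where $S$ also has an element before $J_k$ has weight at most $x_k$, again by (5). Hence $\sigma(\min S\in J_k)\ge-\Lambda_*x_k$.

Obedience also gives $\sigma(\min S=w_k)\ge0$. Summing over the possible locations of $\min S$ yields $1-\lambda\ge-\Lambda_*$. ∎

**Lower bound in Theorem 2(a).** Take $s+1$ cliques of size $d$. After each, place a separator who observes all predecessors and is observed by the next clique. This network has leverage at most $2$.

Delete the last separator, and then truncate or append isolated agents to obtain $N$ agents. At most $s$ agents observe more than $d$ others, and $\tau(3)\ge\min\{N,(s+1)d+1\}$. Apply Theorem 1(b) with $\lambda=3$. ∎

The remaining lower bounds use a hierarchy of undirected graphs with integer parameters $b,r$. Let $\Gamma_1$ be a clique of $b$ agents, of *level* 1. To form $\Gamma_{k+1}$, take $r$ successive copies of $\Gamma_k$. After each copy, place a separator of level $k+1$, adjacent to every other agent of $\Gamma_{k+1}$.

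The graph $\Gamma_k$ has at least $br^{k-1}$ agents. By Lemmas 9 and 5(b), each of its initial intervals has leverage at most $k$.

**Necessity in Theorem 2(b).** Suppose $\alpha+\beta\ge1$. If $\alpha=0$, then $\beta=1$, and the complete graph is an example with leverage $1$. Otherwise take
$$b=\lfloor N^\alpha/2\rfloor,\qquad r=\lceil N^{\alpha/2}\rceil,\qquad k=1+\lceil2/\alpha\rceil.$$
For large $N$, the graph $\Gamma_k$ has at least $N$ agents. Keep its first $M=\lfloor N/(3k)\rfloor$ agents and append $N-M$ isolated agents.

Level-1 agents have degree at most $b+kr\le N^\alpha$. Each maximal run of separators has length below $k$ and follows a full clique. There are therefore at most $kM/b\le N^{1-\alpha}\le N^\beta$ separators. The graph meets the degree condition, but $\tau(k+1)\ge M=\Omega(N)$. By Theorem 1(c), the sequence does not support learning. ∎

### The number of links

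**Lemma 10.** For each integer $k\ge1$ there is a constant $c_k\ge1$ with the following property. If $D\ge1$, and an interval $J$ has $M\ge c_kD^{k-1}$ agents and at most $DM$ internal links, then $\Lambda(J)\ge k$.

*Proof.* Take $c_1=1$ and $c_{k+1}=20\cdot3^{k-1}c_k$, and use induction. Suppose $M\ge c_{k+1}D^k$, and put $\ell=\lfloor M/(10D)\rfloor\ge M/(20D)$.

The last $\lceil M/2\rceil$ agents contain at least $M/(3\ell)$ disjoint intervals of length $\ell$. The members of one of them, $J'$, make at most $3D\ell<\lfloor M/2\rfloor$ observations within $J$ in total. So some agent in the first half of $J$ is observed by nobody in $J'$.

The interval $J'$ has at most $3D\ell$ internal links, and $\ell\ge c_k(3D)^{k-1}$. By induction $\Lambda(J')\ge k$, and Lemma 5(c) gives $\Lambda(J)\ge k+1$. ∎

**Proof of Theorem 2(c).** For the upper bound, apply Lemma 10 with $D=E^{1/k}$ to the first $\lceil c_kE^{1-1/k}\rceil$ agents.

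For the lower bound, take the first $M$ agents of $\Gamma_{k-1}$ with $b=r=\lceil M^{1/(k-1)}\rceil$, and append isolated agents. Then $\tau(k)\ge M$. Each agent has at most $r$ neighbors at her own level and at each higher level. Charging each link to an endpoint of lowest level shows that there are at most $krM\le2kM^{k/(k-1)}$ links. We may thus take $M=\Omega_k(\min\{N,E^{1-1/k}\})$; for bounded $E$ the claim is trivial.

If $E\le N^{1+o(1)}$, the upper bound is $o(N)$ for each fixed $k$. If $E=N^{1+\delta}$, the lower bound is $\Omega(N)$ for a large enough fixed $k$. Theorem 1(c) gives both conclusions. ∎

## 7. Scope and open questions

Theorems 1 and 2 use independent priors and, like [1,5], allow agents to obey when indifferent. Their constants can be exponential in $K$. Three questions remain open:

- Does leverage also characterize learning for correlated priors on three or more arms?
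- Is the factor $\log^2N$ multiplying $d$ necessary with noisy rewards?
- Can leverage, which is defined by a linear program of exponential size, be approximated efficiently?
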